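\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\headerblob}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\LVal}{\mathrm{LVal}}
\newcommand{\Parity}{\mathsf{PAR}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\NPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\Reach}{\textsc{Reach}}
\newcommand{\safe}{\mathrm{safe}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

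\begin{document}
\title{Concurrent Games with Energy-Parity Objectives are Equivalent to Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An energy-parity objective asks a controller to satisfy a parity condition without ever exhausting a resource. For MDPs, Mayr, Schewe, Totzke and Wojtczak placed the almost-sure and the limit-sure problem in $\NPcoNP$.

We classify both problems for concurrent stochastic games, where an opponent moves at the same time as the controller. With binary weights and any number of priorities, both are polynomial-time many-one equivalent to deciding whether a finite concurrent reachability game has value above $1/2$. The same holds for comparing limit values with a rational number. All these problems are therefore in $\exists\R\cap\forall\R\subseteq\mathsf{PSPACE}$, and they are $\PosSLP$-hard.

The proof replaces the energy counter by a risk-averse Bellman equation with one variable per state.
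\end{abstract}

\section{Introduction}
\headerblob{Context}
A Markov decision process (MDP) describes a controller that acts in a random environment. Concurrent stochastic games \cite{Shapley} add an opponent. In each round the two players choose their actions simultaneously, and the pair of actions determines the distribution of the next state. This model contains MDPs and turn-based stochastic games, and it is the usual one for components that interact synchronously.

\headerblob{Our Focus and Motivation}
We consider finite games whose transitions carry integer weights and priorities. The controller starts with some credit. She must keep the sum of credit and weights non-negative, and she must satisfy a parity condition. The \emph{almost-sure problem} asks whether one strategy achieves this with probability $1$. The \emph{limit-sure problem} asks whether the probability can be brought arbitrarily close to $1$. As the energy level is unbounded, both are questions about infinite-state games.

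\headerblob{Status Quo}
Mayr, Schewe, Totzke and Wojtczak \cite{MSTW17}, correcting an argument of \cite{CD11}, proved that for MDPs both problems are in $\NPcoNP$ and have pseudo-polynomial algorithms. They later extended the $\NPcoNP$ bound for the almost-sure problem to turn-based games \cite{MSTW21}. Dantam and Mayr \cite{DM23} showed how to approximate the values of such games.

These proofs use finite-memory strategies once the energy level is high. With simultaneous moves, the controller may have to adjust her randomisation to the energy level however high it is (Example~\ref{ex:bigmatch}). We know of no published upper bound for the concurrent case.

\smallskip
\noindent{\bf Our contributions} are the following.

\smallskip\textit{1)}
We reduce the almost-sure and the limit-sure problem for concurrent games, in polynomial time, to a single comparison of the value of a finite reachability game with $1/2$. Weights and credit are binary, and there is no restriction on the priorities or on the structure of the game.

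\smallskip\textit{2)}
We give the same kind of reduction for comparing a \emph{limit value}, the supremum of the values over all credits, with a rational number.

\smallskip\textit{3)}
We show that the least winning credit, if there is one, is at most $(n-1)W$ in a game with $n$ states and weights bounded by $W$. This bound is attained.

\smallskip\textit{4)}
We give a converse reduction, so all these problems are equivalent. It produces games that either are won almost-surely or have value $0$. Even approximating energy-parity values is therefore $\PosSLP$-hard, whereas mean-payoff and parity values can be approximated in polynomial time \cite{ACIT26}.

\headerblob{Related work}
Without weights, almost-sure and limit-sure winning in concurrent parity games are in $\NPcoNP$ \cite{dAH00,CdAH11}. The exact value problem for concurrent reachability games is in $\mathsf{PSPACE}$ and is hard for the square-root sum problem \cite{EY08}; see \cite{AC26} for a recent study. For stopping games it is complete for $\PosSLP$ \cite[Cor.~33]{Robust26}, the problem of deciding whether an arithmetic circuit computes a positive integer. Deterministic mean-payoff games, which give the lower bound in \cite{MSTW17}, can now be solved in polynomial time (see \cite{Comin26} and the references there).

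We build on several earlier ideas. Limit values, and the alternation between gaining energy and trying to win, come from \cite{MSTW17,MSTW21}. Our recursion over priorities follows \cite{dAM04}, and iterated discounting is from \cite{dAHM03}. Doubly exponentially small discounts stand in for iterated limits in \cite{ACSS24}. Strategies that slowly change a parameter with the accumulated reward are due to Blackwell and Ferguson \cite{BF68} and to Mertens and Neyman \cite{MN81}, and the use of semialgebraic growth bounds to Bewley and Kohlberg \cite{BK76}. Our Bellman equation evaluates a step by a shortfall risk measure \cite{FS02}. Our credit certificates are related to energy progress measures \cite{BCDGR11} and good-for-energy strategies \cite{CD12}. The restart construction in our lower bound resembles those in \cite{EY08,BBE10}.

\headerblob{Outline of the Paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:claims} states the results. Section~\ref{sec:programs} introduces fixed-point programs and translates them into reachability games. Sections~\ref{sec:bailout} and~\ref{sec:limit} express limit values by such programs, and Section~\ref{sec:qual} does so for almost-sure and limit-sure winning. Section~\ref{sec:lower} contains the converse reduction.

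\section{Notations}\label{sec:prelim}
Vectors are ordered pointwise, $\|\cdot\|$ is the maximum norm, and \emph{nonexpansive} means $1$-Lipschitz in this norm. We write $\mu$ and $\nu$ for least and greatest fixed points in a cube $[0,1]^m$.

\headerblob{Games}
A \emph{game} $\G$ has a set $S$ of $n$ states and finitely many edges. An edge $e$ has a source, a target $t(e)$, a weight $w(e)\in\Z$ and a priority $p(e)\in\{0,\dots,d\}$. Let $W\ge1$ be the least integer that bounds all $|w(e)|$. In a state $s$, the players Max (she) and Min (he) simultaneously choose actions from finite non-empty sets. The pair of actions determines a rational distribution over the edges leaving $s$. Strategies are randomised and may depend on the whole history, including past actions.

All numbers are given in binary. After renumbering, $d$ is at most twice the number of edges. MDPs, turn-based games and priorities on states are special cases.

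In auxiliary games some edges are \emph{terminal}. Taking such an edge ends the run with a real payoff in $[0,1]$, and its weight is ignored.

\headerblob{Objective Functions}
An infinite run is in $\Parity$ if the least priority that occurs infinitely often is even. Given a \emph{credit} $k\in\N$, the \emph{energy} is $k$ plus the weight accumulated so far. A run pays $0$ if the energy ever becomes negative. Otherwise it pays its terminal payoff or, if it is infinite, the indicator of $\Parity$.

This game has a value $\Val^k(s)$ \cite{Martin,MS98}. The \emph{limit value} is $\LVal(s)=\sup_k\Val^k(s)$. The pair $(s,k)$ is \emph{limit-sure winning} if $\Val^k(s)=1$, and \emph{almost-sure winning} if one strategy of Max guarantees expected payoff $1$. A \emph{parity game} is a game whose weights are ignored.

We use the \emph{optimality principle}: the value does not change if a game is ended at a stopping time and pays the value of the remaining game. It follows by concatenating near-optimal strategies of either player.

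\headerblob{Small Parameters}
A property of $\eps=(\eps_1,\dots,\eps_k)\in(0,1)^k$ holds \emph{for all small $\eps$} if it holds under the prefix
\[
\exists a_1{>}0\ \forall\eps_1{<}a_1\ \cdots\ \exists a_k{>}0\ \forall\eps_k{<}a_k .
\]
Later parameters are thus much smaller than earlier ones. Such properties are closed under finite conjunction.

We use two standard facts about semialgebraic functions \cite{BCR}. First, if $f$ is bounded and semialgebraic, then
\[
\Lim_\eps f=\lim_{\eps_1\to0}\cdots\lim_{\eps_k\to0}f(\eps)
\]
exists, as do all inner limits. For each $\theta>0$ we then have $|f-\Lim f|<\theta$ for all small $\eps$. Second, a positive semialgebraic function of one variable $r$ exceeds $r^\alpha$ for some integer $\alpha\ge1$ and all small $r$.

\headerblob{Discounting}
Let $\lambda=(\lambda_0,\dots,\lambda_d)$. In the \emph{$\lambda$-discounted} version of a game, each edge $e$ that is drawn is replaced, with probability $\lambda_{p(e)}$, by a \emph{stop}. A stop ends the run with payoff $1$ if $p(e)$ is even and $0$ if it is odd. The \emph{outcome} of a step is thus a stop, a terminal edge, or a \emph{move} along a non-terminal edge.

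For a function $Z$ of the outcome, $\val_s[Z]$ is the value of the matrix game at $s$ whose entries are the expectations of $Z$. The value vector $\varphi$ of a discounted parity game satisfies $\varphi(s)=\val_s[a']$. Here the \emph{continuation value} $a'$ is $\varphi(t(e))$ for a move $e$, and the payoff for every other outcome \cite{Shapley}.

\begin{theorem}[{\cite[Thm.~4]{dAHM03}; see also \cite{ACSS24}}]\label{thm:discount}
In every finite parity game, the value is $\Lim_\lambda$ of the $\lambda$-discounted value.
\end{theorem}

The cited version has priorities on states. Ours follows by subdividing the edges and replacing each terminal payoff by a lottery over a winning and a losing sink.

\section{Energy-Parity with Simultaneous Moves}\label{sec:claims}
The following variant of the Big Match \cite{BF68} shows how Max can trade energy against probability.

\begin{example}\label{ex:bigmatch}
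In state $s$, Max waits or quits, and Min chooses $0$ or $1$. If she waits, the game stays in $s$ with priority $0$. The weight is $+1$ if he chose $0$ and $-1$ if he chose $1$. If she quits, she loses if he chose $0$ and wins if he chose $1$.

Quitting with a fixed positive probability loses against $0^\omega$, and never quitting loses against $1^\omega$. Suppose instead that she quits with probability $(k+2)^{-2}$ at energy $k$. Then the expectation of $u_k=\frac{k+1}{2k+4}$ is preserved against both of his actions, so $\Val^k(s)\ge u_k$. By tossing a fair coin, Min holds her to $1/2$. Hence $\LVal(s)=1/2$.
\end{example}

Let \Reach\ be the following problem: given a finite concurrent game without weights, an initial state and a set of targets, is the value of reaching a target greater than $1/2$? We write $\exists\R$ for the class of problems that reduce to the existential theory of the reals, and $\forall\R$ for the class of their complements.

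\begin{theorem}\label{thm:main}
For concurrent games with energy-parity objectives, each of the following problems, and its complement, is polynomial-time many-one equivalent to \Reach.
\begin{enumerate}
\item Is $(s,k)$ almost-sure winning?
\item Is $(s,k)$ limit-sure winning?
\item Is $\LVal(s)\ge q$, for a given rational $q$?
\end{enumerate}
All of them are in $\exists\R\cap\forall\R\subseteq\mathsf{PSPACE}$ and are $\PosSLP$-hard.
\end{theorem}

\begin{theorem}\label{thm:extra}
(1) If $(s,k)$ is almost-sure (resp.\ limit-sure) winning for some $k$, then it is so for $k=(n-1)W$.
(2) It is \Reach-hard to distinguish the case that $(s,0)$ is almost-sure winning from the case $\LVal(s)=0$. This holds already for three priorities and weights in $\{-1,0,1\}$.
\end{theorem}

\begin{remark}
A path of $n-1$ edges of weight $-W$ into a winning loop attains the bound in (1). For MDPs, limit-sure winning is witnessed by finite-memory strategies \cite{MSTW17}. This cannot carry over, because it fails for concurrent B\"uchi games without weights \cite{dAH00}.
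\end{remark}

\section{Fixed-Point Programs}\label{sec:programs}
In this section we define a small language in which the three problems will be expressed, and we reduce it to \Reach.

A \emph{circuit} is an acyclic network of gates on real signals. The \emph{elementary} gates are the constant $0$, the shifts $x\mapsto x\pm1$, rational convex combinations, and the value $\val$ of a matrix of signals, where the row player maximises. The last kind includes $\min$ and $\max$. The \emph{parameter} gates are the shifts $x\mapsto x\pm\eps_i$ and
\[
\mix_{\eps_i}(x,y)=\eps_ix+(1-\eps_i)y .
\]
For fixed parameters, every circuit is monotone and nonexpansive.

\begin{definition}
A \emph{system} is a circuit $H_\eps(u,x)$ with values in $[0,1]^m$ such that $x=H_\eps(u,x)$ has exactly one solution $x_\eps(u)$, for every input $u\in[0,1]^l$ and every $\eps\in(0,1)^k$. It \emph{represents} the map that sends $u$ to some designated coordinates of $\Lim_\eps x_\eps(u)$.

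A \emph{program} is a list of instructions that define new variables. An instruction either applies a map, given by a system, to earlier variables, or it is a \emph{test} $u\ge q$ with rational $q\in[0,1]$ and result $0$ or $1$. The last instruction is a test, and the program \emph{accepts} if its result is $1$.
\end{definition}

\begin{lemma}\label{lem:closure}
The solution $x_\eps$ of a system is monotone and nonexpansive in $u$. From systems for $f$ and $f'$ one obtains systems for $\min(f,f')$, for $\mu z.f(u,z)$ and for $\nu z.f(u,z)$ by adding a constant number of gates per output coordinate.
\end{lemma}
\begin{proof}
Let $u'\le u+c$ with $c\ge0$. Then $x'=\min(1,x_\eps(u)+c)$ satisfies $H_\eps(u',x')\le x'$, so $x_\eps(u')\le x'$ by Tarski's theorem. This proves the first claim. It follows that represented maps are monotone and nonexpansive and, by compactness, that the convergence to them is uniform in $u$.

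For the minimum, put the two systems side by side and concatenate their parameter lists.

For $\nu z.f$, let $f_\eps$ denote the designated coordinates of $x_\eps$. Put a new parameter $\eps_0$ at the front of the list, and add the equation $z=\mix_{\eps_0}(1,f_\eps(u,z))$. Its right-hand side is a contraction in $z$, so the solution is unique. By uniform convergence, the limit over $\eps$ is the solution $z_{\eps_0}$ of $z=\mix_{\eps_0}(1,f(u,z))$. We have $z_{\eps_0}\ge\nu z.f$, and every accumulation point for $\eps_0\to0$ is a fixed point of $f(u,\cdot)$. Hence $z_{\eps_0}\to\nu z.f$. For $\mu z.f$, use $0$ in place of $1$.
\end{proof}

We will replace parameters by members of the sequence
\[
\omega_0=1,\qquad \omega_{i+1}=\frac{\omega_i^2}{2+2\omega_i}.
\]

\begin{lemma}\label{lem:explicit}
Let $\Phi(\eps_1,\dots,\eps_k)$ be an existential formula over the reals, with rational polynomials of degree at most $2$. If $P$ exceeds a fixed polynomial in the length of $\Phi$, then $\Phi(\omega_P,\omega_{2P},\dots,\omega_{kP})$ holds if, and only if, $\Phi$ holds for all small $\eps$.
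\end{lemma}
\begin{proof}
Eliminating one block of quantifiers gives an equivalent formula whose integer polynomials have degrees and coefficient bit-lengths at most $2^{\mathrm{poly}(|\Phi|)}$ \cite[Thm.~14.16]{BPR}. So, for some $\Lambda\le2^{\mathrm{poly}(|\Phi|)}$, each of them has degree at most $\Lambda$ and coefficients whose absolute values sum to at most $2^\Lambda$. Consider the region in which, for all $i$,
\[
\eps_i\le 2^{-\Lambda-1}(\eps_1\cdots\eps_{i-1})^\Lambda .
\]
In a non-zero polynomial, take the monomial with the least exponent of $\eps_k$, breaking ties by the exponent of $\eps_{k-1}$, and so on. In the region it is at least $2^{\Lambda+1}$ times any other monomial, so its coefficient determines the sign. Hence $\Phi$ has constant truth value on the region. The region contains all small $\eps$. As $\omega_1=1/4$ and $\omega_{i+1}\le\omega_i^2$, it contains the given point once $2^P>k\Lambda$.
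\end{proof}

\begin{theorem}\label{thm:compile}
Acceptance of programs, and its complement, reduce to \Reach\ in polynomial time.
\end{theorem}
\begin{proof}
\emph{Step 1: removing tests.}
We build one system without inputs, and a product $\Theta$ of its parameters. Each program variable will equal $\Lim x/\Theta$ for some coordinate $x\in[0,\Theta]$ of the solution. Initially $\Theta=1$.

A shift $x+a$ becomes $x+\Theta a$ if we apply $y\mapsto\mix_\theta(y,x)$ once for each factor $\theta$ of $\Theta$. Doing so for all shifts turns a circuit $H$ into $\Theta H(\cdot/\Theta)$. To apply a represented map, we add its system scaled in this way, with fresh parameters at the end of the list. The limit is correct because solutions are nonexpansive in their inputs.

For a test $u\ge q$, where $u=\Lim x/\Theta$, we put a fresh parameter $\theta$ at the front of the list and add the coordinate
\[
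x'=\max\bigl(0,\min(\theta\Theta,\;x-q\Theta+\theta\Theta)\bigr).
\]
Here $x/\Theta$ tends to $u$ before $\theta$ tends to $0$. So $\Lim x'/(\theta\Theta)$ is $1$ if $u\ge q$, and $0$ otherwise. We replace $\Theta$ by $\theta\Theta$, and we represent each earlier program variable by a copy $\mix_\theta(\cdot,0)$ of its coordinate.

Finally, let $o=x-\Theta/2$, where $x$ represents the last test. For all small parameters, $o>0$ if the program accepts and $o<0$ if it does not.

\smallskip
\emph{Step 2: removing parameters.}
The statements $o>0$ and $o<0$ are existential formulas of degree $2$, with variables for all signals and for optimal mixed actions in all matrices. By Lemma~\ref{lem:explicit} we can set each parameter to some $\omega_i$, with $i$ polynomially bounded, and keep the sign of $o$.

The parameter gates can now be built from elementary ones. A diagonal game whose two entries $a,b$ have the same sign has value $ab/(a+b)$. Therefore
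\begin{equation}\label{eq:shift}
x\pm\omega_{i+1}=\frac{x\pm\omega_i}{2}+\frac12\val\mat{x\mp\omega_i}{x}{x}{x\mp1},
\end{equation}
which computes $x\pm\omega_i$ with $O(i)$ gates.

While the variables range over $[0,1]$, any two signals differ by at most an integer $M$ that is linear in the size of the circuit. For $|x-y|\le M$ we have
\[
\mix_\eps(x,y)=\val\mat{x+M(1-\eps)}{x-M(1-\eps)}{y-M\eps}{y+M\eps}.
\]
Indeed, the row mixture $(\eps,1-\eps)$ gives $\mix_\eps(x,y)$ against both columns. The column mixture $(b,1-b)$ with $(2b-1)M=y-x$ gives it against both rows. The four entries take $O(M)$ shifts.

After clamping each output to $[0,1]$, we have an elementary circuit $H$ with a unique fixed point, at which $o$ has the correct strict sign.

\smallskip
\emph{Step 3: removing shifts.}
Let $c>0$. Replace the gates $x-1$ and $x+1$, respectively, by
\begin{align*}
\val\mat{x}{-c}{-c}{1}&=\frac{x-c^2}{1+2c+x},\\
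\val\mat{x}{c}{c}{-1}&=\frac{x+c^2}{1+2c-x},
\end{align*}
where the identities hold for $|x|<c$. Call the result $H^c$. All other gates commute with scaling. Hence $H^c(c^2x)/c^2\to H(x)$ as $c\to0$, uniformly on bounded sets, and likewise for $o$.

Because of the clamping, all fixed points of $H^c$ lie in $[0,c^2]^m$. After division by $c^2$, they therefore converge to the unique fixed point of $H$. So, for all small $c$, the signal $o$ has the correct strict sign at \emph{every} fixed point of $H^c$. Apply Lemma~\ref{lem:explicit} to the formulas ``$o\le0$ at some fixed point'' and ``$o\ge0$ at some fixed point''. It shows that $c=\omega_P$ is small enough, for a polynomially bounded $P$. We compute $\pm c$ from the constants $0,\pm1$ by \eqref{eq:shift} with $x=0$.

\smallskip
\emph{Step 4: the game.}
Only the constants $0,\pm1$, convex combinations and matrix gates remain. Connect the outputs of $H^c$ to its inputs and regard every gate as a state. A convex combination is a random move, and a matrix gate is a simultaneous move. A constant $a$ leads to the target with probability $(1+a)/2$, and to a losing sink otherwise.

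If $v$ is the vector of reachability values, then $2v-1$ satisfies all gate equations. Thus $v(o)>1/2$ exactly if the program accepts. Transposing all matrices and negating all constants negates every fixed point. This gives the reduction for the complement.
\end{proof}

\section{Bailout via Risk Aversion}\label{sec:bailout}
Fix a game $\G$, and let $y$ be the vector of payoffs of its terminal edges. A bailout strategy in \cite{MSTW17,MSTW21} raises the energy without leaving a winning set. We need a quantitative version, which raises the energy while nearly preserving the expectation of a vector $z$.

\begin{definition}
Let $z\in[0,1]^S$. Consider $\G$ with credit $K$ and one more option for Max: in any state $t$ reached with accumulated weight at least $N$, she may end the run with payoff $z(t)$. We call $z$ \emph{rechargeable} if, for every $\eps>0$, there is a $K$ such that, for all $N$ and $s$, she can guarantee $z(s)-\eps$ from $s$ in this game.
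\end{definition}

A limit of rechargeable vectors is clearly rechargeable. We now describe such vectors without reference to the energy level.

Let $\rho>0$ and $g\in[0,1]^S$. In the $\lambda$-discounted game, the \emph{increment} of an outcome from $s$ is
\[
\Delta=\begin{cases}
\rho\,w(e)+g(t(e))-g(s)&\text{for a move }e,\\
c-g(s)&\text{for an ending with payoff }c.
\end{cases}
\]
Let $F$ be a function with $F(0)=0$ whose slopes lie between a positive constant and $2$. Consider the equations
\begin{equation}\label{eq:bellman}
g(s)=\max\Bigl(0,\min\bigl(z(s),\val_s[g(s)+\tfrac12F(\Delta)]\bigr)\Bigr).
\end{equation}
Each term $g(s)+\frac12F(\Delta)$ is monotone and nonexpansive in $g$. The terms for stops are strict contractions, and a stop has probability at least $\min_p\lambda_p$. So \eqref{eq:bellman} has a unique solution.

Call $g$ a \emph{subsolution} if $0\le g\le z$, and $\val_s[F(\Delta)]\ge0$ whenever $g(s)>0$. By Tarski's theorem, the solution is the greatest subsolution. All of this remains true if stops use a different function $F$ of the same kind.

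In this section we take $F(t)=t-\delta Q(t)$, where
\[
Q(t)=\frac{t^2}{r+|t|}.
\]
So Max pays for fluctuations: quadratically for those below $r$, and proportionally for larger ones. Define
\[
B(y,z)=\Lim_{\delta,r,\rho,\lambda}\,g ,
\]
where $g$ solves \eqref{eq:bellman}. Note that $B(y,z)\le z$.

\begin{lemma}\label{lem:Brep}
A system for $B$ can be built in polynomial time.
\end{lemma}
\begin{proof}
We use $\rho W$ as the parameter. A shift by $\rho\,w(e)$ is then a rational convex combination of parameter shifts. For signals $x,x'$ with minimum $a$ and maximum $b$, put
\[
h=\frac a2+\frac12\val\mat{b}{a}{a}{a+r}=\frac{x+x'-Q(x'-x)}2 .
\]
Then $x+\frac12F(x'-x)=\mix_\delta(h,\frac{x+x'}2)$.
\end{proof}

The function $Q$ is even and convex, with $Q''(t)=2r^2/(r+|t|)^3$. It satisfies $|t|-r\le Q(t)\le|t|$, $|Q'|\le1$ and $Q(2t)\le4Q(t)$. Its remainder $J(t,u)=Q(t+u)-Q(t)-Q'(t)u$ satisfies
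\begin{align}
J(t,u)&\le\min(u^2/r,\,2|u|)\le3Q(u),\label{eq:Jup}\\
J(t,u)&\ge Q(u)/8\qquad\text{if }|t|\le r.\label{eq:Jlow}
\end{align}
The first line uses $Q''\le2/r$ and $|Q'|\le1$. The second follows by integrating $Q''(t+u)\ge Q''(u)/8$ twice.

\begin{lemma}\label{lem:complete}
If $v$ is the vector of limit values of $\G$, then $B(y,v)=v$.
\end{lemma}
\begin{proof}
We construct a subsolution close to $v$, for all small parameters. Let $\kappa=32\delta\le1/(2n)$, let $r\le\kappa$, and put $\eps=r/4$. Choose $K$ with $\Val^K\ge v-\eps$. Let $\rho\le\eps/(K+W)$, and choose an integer $N\ge K+2r/\rho$.

Consider the finite parity game on $S\times\{0,\dots,N\}$ that records the energy. An edge to a pair $(t,x)$ outside this set is terminal. It pays $0$ if $x<0$ and $\Val^x(t)$ if $x>N$. By the optimality principle, $(s,x)$ has value $\Val^x(s)$. Let $\varphi(s,x)$ be its $\lambda$-discounted value, extended by these payoffs to all $x\in\Z$. By Theorem~\ref{thm:discount}, for all small $\lambda$ we have $|\varphi(s,x)-\Val^x(s)|\le\eps$ whenever $x\ge0$.

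Define the convex function
\[
\Psi(a)=a-(n+1)\kappa+\kappa\sum_{t\in S}Q(a-v(t)).
\]
Its slope lies in $[\frac12,\frac32]$, and $a-(n+1)\kappa\le\Psi(a)\le a-\kappa$ on $[0,1]$. Put
\[
g(s)=\max\Bigl(0,\ \max_{x\in\N}\bigl(\Psi(\varphi(s,x))-\rho x\bigr)\Bigr).
\]
Since $\varphi(s,x)\le v(s)+\eps$, we have $g\le v$. Taking $x=K$ gives $g\ge v-(n+2)\kappa$. Moreover,
\begin{equation}\label{eq:envelope}
g(t)\ge\Psi(\varphi(t,x))-\rho x\qquad\text{for all }x\ge-W,
\end{equation}
because for $x<0$ the right-hand side is at most $\rho W-\kappa\le0$.

Suppose $g(s)>0$. Let $x$ attain the maximum, and let $a=\varphi(s,x)$. Comparing $x$ with $K$ gives
\[
\Psi(a)-\rho x\ge\Psi(v(s)-2\eps)-\eps .
\]
With $a\le v(s)+\eps$ and the bounds on the slope, this yields $|a-v(s)|\le r$ and $\rho x\le2r$. In particular $x\le N$. So Max has a mixed action at $s$ for which the continuation value $a'$ from $(s,x)$ satisfies $\E[a']\ge a$ against every action of Min.

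Put $u=a'-a$ and $D=\Psi(a')-\Psi(a)$. Every outcome has $\Delta\ge D$. For moves this is \eqref{eq:envelope}, and for endings it follows from $a'\ge\Psi(a')$ and $g(s)\le\Psi(a)$. Now apply \eqref{eq:Jlow} to the summand $t=s$ of $\Psi$, and convexity to the others. As $|D|\le2|u|$, we get
\[
D\ge\Psi'(a)u+4\delta Q(u)\ge\Psi'(a)u+\delta Q(D).
\]
Hence $F(\Delta)\ge F(D)\ge\Psi'(a)u$, and so $\E[F(\Delta)]\ge0$.

Thus $g$ is a subsolution for $z=v$. The claim follows as $\delta\to0$.
\end{proof}

For the converse, Max lets $r$ and $\rho$ decrease as her energy grows. The charge for fluctuations pays for the errors that these changes cause.

\begin{lemma}\label{lem:sound}
For every $z$, the vector $B(y,z)$ is rechargeable.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$, and let $v$ be $\Lim_{r,\rho,\lambda}$ of the solution of \eqref{eq:bellman}. It suffices to show that $v$ is rechargeable.

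\smallskip
\emph{Step 1: relating $r$ and $\rho$.}
Call $(r,\rho)$ \emph{good} if, for all small $\lambda$, there is a subsolution $g$ with $\|g-v\|\le r$. Given $r$, there is an $r'\le r$ whose solution is within $r$ of $v$ for all small $(\rho,\lambda)$. Since $F$ increases with $r$, that solution is a subsolution for $r$. Hence $(r,\rho)$ is good for all small $\rho$.

Being good is a semialgebraic property. So the supremum of all $\rho_0\le1$ such that $(r,\rho)$ is good for every $\rho<\rho_0$ is a positive semialgebraic function of $r$. There are thus $r_0>0$ and an integer $\alpha\ge1$ such that $(r,\rho)$ is good whenever $r\le r_0$ and $\rho\le r^\alpha$.

\smallskip
\emph{Step 2: a potential.}
Let $\kappa=\delta/4$ and $\beta=\kappa/32$, and let $x_0$ be a large integer. For $x\in\R$ put $m=\max(x,x_0)$ and
\[
\rho=m^{-1-1/\alpha},\qquad \ell=\beta m,\qquad r=\kappa\rho\ell/8 .
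\]
Define
\begin{align*}
U(x)&=-\int_x^\infty\max(u,x_0)^{-1-1/\alpha}\,du,\\
\Pi(s,x)&=\max\bigl(0,\,v(s)+U(x)\bigr).
\end{align*}
Note that $\rho\ell=\beta m^{-1/\alpha}$, and that $r^\alpha$ is a constant multiple of $1/m$. Given $\eps>0$, we can therefore choose $x_0$ so large that $U(x_0)\ge-\eps$ and, for all $x$:
\begin{itemize}
\item $(r,\rho)$ is good and $\ell\ge W$;
\item $r$ is smaller than every positive $v(s)$;
\item $3\rho\ell$ is at most every non-zero $|v(s)-v(t)|$.
\end{itemize}
We have $-U(x)\ge\rho m\ge3\rho\ell$. Within distance $2\ell$ of $x$, the derivative of $U$ differs from $\rho$ by at most $8\beta\rho$. Consequently,
\begin{gather}
-U(x)\ge2\rho\ell+4r,\label{eq:U1}\\
U(x+X)-U(x)\ge\rho X-4r\quad\text{if }|X|\le2\ell.\label{eq:U2}
\end{gather}

\smallskip
\emph{Step 3: one phase.}
Let $\Pi(s,x)>0$, and let $r,\rho,\ell$ belong to $x$. A \emph{phase} from $(s,x)$ is the following finite parity game, which records the weight $X$ accumulated since its start. It ends on a terminal edge of $\G$, with the payoff of that edge. It also ends on reaching a state $t$ with $v(t)=0$ or with $|X|\ge\ell$, and then pays $\Pi(t,x+X)$. Throughout, $|X|\le2\ell$. We claim that the phase has value at least $\Pi(s,x)+r$.

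By Theorem~\ref{thm:discount} we may prove this for the discounted phase, for all small $\lambda$. Take a subsolution $g$ with $\|g-v\|\le r$. It is positive in all states in which the phase continues. So Max can play such that $\E[F(\Delta)]\ge0$ in every step.

Let $\Gamma(t)=t-\kappa Q(t)$. From \eqref{eq:Jup} and $\Gamma'\ge3/4$ we get
\[
\Gamma(t+u)-\Gamma(t)\ge\Gamma'(t)u-3\kappa Q(u)\ge\Gamma'(t)F(u).
\]
Hence $\Gamma$ of the running sum of increments is a bounded submartingale. The discounted phase ends almost-surely, so the final sum $Y$ satisfies $\E[Y-\kappa Q(Y)]\ge0$.

Let $c$ be the payoff if the phase ends with a stop or a terminal edge of $\G$, and let $c=v(t)$ if it ends in a state $t$. Put $T=c-v(s)+\rho X$. The increments telescope, so $|Y-T|\le2r$. With $Q(Y)\ge|Y|-r$ and $\kappa\le1/4$ we obtain
\[
\E\bigl[T-\kappa|T|\bigr]\ge-3r .
\]
The claim follows once we show that every ending satisfies
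\begin{equation}\label{eq:ending}
\text{payoff}-\Pi(s,x)\ge T-\kappa|T|+4r .
\end{equation}

For a stop, a terminal edge of $\G$, or a state with $v(t)=0$, the payoff is $c$. The left-hand side is then $T-\rho X-U(x)$, which is at least $T+4r$ by \eqref{eq:U1}.

Otherwise $\ell\le|X|\le2\ell$, and the left-hand side is at least $T-4r$ by \eqref{eq:U2}. Either $v(t)=v(s)$ or $|v(t)-v(s)|\ge3\rho\ell$. In both cases $|T|\ge\rho\ell$, that is, $\kappa|T|\ge8r$. This proves \eqref{eq:ending}.

\smallskip
\emph{Step 4: the strategy.}
Let $x$ be $x_0$ plus the total accumulated weight. Max plays one phase after another, each with a strategy that guarantees $\Pi+r/2$. Between phases, she gives up if $\Pi=0$. If $x\ge x_0+N$, she ends the run and collects $v(t)\ge\Pi(t,x)$.

A phase starts only if $U(x)>-1$, which implies $x>x_0-x_0^2$. Within a phase, $x$ falls by at most $2\beta m$. So the credit $K=2x_0^2$, which does not depend on $N$, is not exhausted before she gives up.

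For fixed $N$, the numbers $r$ that occur are bounded away from $0$. Consider the sequence of the values $\Pi$ between phases, continued by the payoff of the last phase if there is one. It is a submartingale in $[0,1]$ that gains at least $r/2$ per phase. Hence there are almost-surely only finitely many phases. The expected payoff is therefore at least $\Pi(s,x_0)\ge v(s)-\eps$.
\end{proof}

\section{Limit Values}\label{sec:limit}
Write $L(y)$ for the vector of limit values of $\G$ with terminal payoffs $y$. Let $j$ be the least priority of a non-terminal edge. Let $\G'$ be the game in which each non-terminal edge $e$ of priority $j$ becomes terminal, with payoff $z(t(e))$. Write $L'(y,z)$ for the limit values of $\G'$.

\begin{lemma}\label{lem:recursion}
If $j$ is odd, then $L(y)=\mu z.\,L'(y,z)$. If $j$ is even, then $L(y)=\nu z.\min\bigl(L'(y,z),B(y,z)\bigr)$.
\end{lemma}
\begin{proof}
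Let $v=L(y)$. We first show $v=L'(y,v)$. The optimality principle at the first edge of priority $j$ gives $v\le L'(y,v)$. Conversely, with credit $k_1+W+k_2$, Max can follow a strategy for $\G'$ with credit $k_1$ and then one for $\G$ with credit $k_2$. Letting $k_1,k_2\to\infty$ gives $v\ge L'(y,v)$.

With Lemma~\ref{lem:complete}, this shows that $v$ is a fixed point in both cases. Let $z$ be any fixed point, let $\eps>0$, and put $\eps_i=2^{-i}\eps$ for $i\ge1$.

\smallskip
\emph{Odd $j$.}
Cut the run into segments after each edge of priority $j$. Suppose the $i$th segment starts in $s_i$. With the current energy as credit, $\G'$ has value at most $z(s_i)$, and Min follows an $\eps_i$-optimal strategy for that game.

Let $M_i=z(s_i)$ if the $i$th segment starts and the energy has not been negative. Otherwise let $M_i$ be the payoff of the run. Then $\E[M_{i+1}]\le\E[M_i]+\eps_i$. Runs with infinitely many segments pay $0$, so the payoff is at most $\liminf M_i$. Fatou's lemma gives $\Val^k\le z+\eps$ for all $k$. Hence $v\le z$.

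\smallskip
\emph{Even $j$.}
Here $z=B(y,z)$, so $z$ is rechargeable by Lemma~\ref{lem:sound}. Let $K_i$ be a credit for recharging with error $\eps_i$. Since $z\le L'(y,z)$, there is also a credit $k_i$ with which Max can guarantee $z-\eps_i$ in $\G'$.

She starts with credit $K_1$ and plays in rounds of two stages. In round $i$ she first recharges with $N=k_i+W+K_{i+1}$. When that strategy would end the run, she instead follows the strategy for $\G'$ until an edge of priority $j$ occurs. Unless a stage exceeds its own credit, the next round starts with energy at least $K_{i+1}$.

Let $M_i$ be the $z$-value of the state in which the $i$th stage starts. If a stage ends the run, lasts forever or exceeds its credit, let all later $M_i$ be the payoff of that stage. Then $\E[M_i]\ge z(s)-2\eps$ for all $i$. A run with infinitely many rounds keeps its energy non-negative and has least recurring priority $j$, so it pays $1$. Thus the payoff is at least $\limsup M_i$, and Fatou's lemma gives $v\ge z-2\eps$. Hence $v\ge z$.
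\end{proof}

\begin{theorem}\label{thm:limit}
A system for the map $y\mapsto L(y)$ can be built in polynomial time.
\end{theorem}
\begin{proof}
If all edges are terminal, then $L(y)(s)$ is the value of a matrix of convex combinations of $y$. Otherwise apply Lemmas~\ref{lem:recursion}, \ref{lem:Brep} and~\ref{lem:closure}. Each priority uses one copy of the system for $L'$ and at most one system for $B$, so the total size is polynomial.
\end{proof}

\section{Almost-Sure and Limit-Sure Energy-Parity}\label{sec:qual}
We turn to low energy levels, in a game $\G$ without terminal edges. The two modes of winning are treated together. In either mode, $k_*(s)\in\N\cup\{\infty\}$ denotes the least winning credit of $s$.

Let $f:S\to[0,\infty]$. Its \emph{domain} is $D=\{s\mid f(s)<\infty\}$. The \emph{slack} of an edge $e$ from $s\in D$ is
\[
f(s)+w(e)-f(t(e)).
\]
Let $\G_f$ be the parity game on $D$ in which edges of positive slack are terminal with payoff $1$, and edges of negative slack are terminal with payoff $0$. An action of Max is \emph{safe} if it cannot lead to an edge of negative slack. Let $\G_f^\safe$ be $\G_f$ restricted to safe actions.

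For $R\subseteq S$, let $\G|R$ be the game $\G$ in which Max loses as soon as she uses an action that can lead to a state outside $R$.

\begin{definition}
We call $f$ a \emph{limit-sure certificate} if every $s\in D$
\begin{enumerate}
\item[(a)] has limit value $1$ in $\G$, and
\item[(b)] has value $1$ in $\G_f$.
\end{enumerate}
We call $f$ an \emph{almost-sure certificate} if every $s\in D$
\begin{enumerate}
\item[(a)] has limit value $1$ in $\G|D$, and
\item[(b)] has a safe action, and positive value in $\G_f^\safe$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert-sound}
If $f$ is a certificate and $k\ge f(s)$, then $(s,k)$ is winning in the corresponding mode.
\end{lemma}
\begin{proof}
The difference between the energy and the $f$-value of the current state changes by the slack of each edge. So, if negative slack is avoided, a bounded number of edges of positive slack raises the energy above any given level.

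\smallskip
\emph{Limit-sure.}
Choose $K$ with $\Val^K>1-\eps$ on $D$. Let $m$ edges of positive slack suffice to reach energy $K$. Max plays an $(\eps/m)$-optimal strategy for $\G_f$ and restarts it after each such edge. After $m$ of them, she switches to a strategy that guarantees $1-\eps$ with credit $K$. She loses with probability at most $2\eps$.

\smallskip
\emph{Almost-sure.}
Let $Z=\{(t,x)\mid x\ge f(t)\}$. Safe actions never leave $Z$. Choose a credit $K$ with which Max can guarantee $1/2$ in $\G|D$ from every state of $D$. Let $m$ edges of positive slack suffice to reach energy $K+W+\max_Df$.

From a pair in $Z$, she plays for $\G_f^\safe$ and restarts after each such edge. After $m$ of them she follows the strategy for $\G|D$. If it exceeds its credit or proposes a forbidden action, she continues with safe actions. This strategy surely stays in $Z$. It guarantees $\Parity$ with some probability $\theta>0$ that does not depend on the starting pair.

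We finish with a reset argument (cf.~\cite{GK}). After each history, consider the probability of $\Parity$ that the rest of the current strategy guarantees. This is a bounded submartingale against every strategy of Min. When it falls below $\theta/2$, Max starts afresh from the current pair. Each attempt lasts forever with probability at least $\theta/2$, so almost-surely some attempt does. On such runs the conditional probability of $\Parity$, under the strategy of that attempt, stays at least $\theta/2$. By L\'evy's zero-one law, almost all of them are in $\Parity$.
\end{proof}

\begin{lemma}\label{lem:cert-complete}
The function $k_*$ is a certificate. In the almost-sure mode, all values in $\G_{k_*}^\safe$ are $1$.
\end{lemma}
\begin{proof}
Start in $(s,k_*(s))$. While all slacks are $0$, the energy equals the $k_*$-value of the current state.

In the limit-sure mode, (a) is clear. If the first non-zero slack is negative, the run reaches one of finitely many pairs $(t,x)$ with $x<k_*(t)$. All of them have value at most $1-\gamma$, for some $\gamma>0$. So a strategy that guarantees $1-\eps$ in $\G$ guarantees $1-\eps/\gamma$ in $\G_{k_*}$. This gives (b).

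An almost-sure winning strategy can only reach almost-sure winning pairs. Hence it never uses an action that can leave $D$, which gives (a). While all slacks are $0$, it uses only safe actions. So it wins $\G_{k_*}^\safe$ almost-surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}(1)]
Let $0<k_*(s)<\infty$. It suffices to find a state $t$ with $k_*(s)-W\le k_*(t)<k_*(s)$, since at most $n-1$ such steps lead to credit $0$.

Suppose there is none. Let $A=\{t\in D\mid k_*(t)\ge k_*(s)\}$, and obtain $f$ from $k_*$ by subtracting $1$ on $A$. Only the slacks of edges between $A$ and $D\setminus A$ change. Those into $A$ were negative, so no value on $D\setminus A$ decreases. Those out of $A$ were positive and are now non-negative. So they pay $1$ or lead to a state that satisfies (b). All safe actions remain safe. Hence $f$ is a certificate, and Lemma~\ref{lem:cert-sound} contradicts the minimality of $k_*(s)$.
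\end{proof}

Unfolding the game up to this bound would take exponential time. We find $k_*$ with equation \eqref{eq:bellman} instead. Let $N=4nW$ and $\rho=1/N$, let $z$ be the indicator vector of a set $R\subseteq S$, and take
\[
F(t)=\zeta t+(1-\zeta)\min(0,t+\eta).
\]
A value $g(s)$ stands for the credit $N(1-g(s))$. The two modes differ in the order of the limits.
\begin{itemize}
\item \emph{Limit-sure:} the parameters are $(\eta,\lambda)$, and $\zeta=\eta$.
\item \emph{Almost-sure:} the parameters are $(\eta,\lambda,\zeta)$, and stops use the function $F(t)=\zeta t$.
\end{itemize}
Let $g_R$ be $\Lim$ of the solution. We have
\[
x+F(x'-x)=\mix_\zeta\bigl(x',\min(x,x'+\eta)\bigr),
\]
so the map from the indicator of $R$ to $g_R$ has a system of polynomial size.

In the next two proofs we use $\tilde F=F/\zeta$ and $C=(1-\zeta)/\zeta$. Thus $\tilde F(t)=t+C\min(0,t+\eta)$, except that $\tilde F(t)=t$ for stops in the almost-sure mode. All increments lie in $[-2,2]$.

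\begin{lemma}\label{lem:gR-lower}
If $R$ contains the domain $D$ of $k_*$, then $g_R\ge1-k_*/N$ on $D$.
\end{lemma}
\begin{proof}
Let $\eta\le1/N$. Let $\varphi$ be the discounted value of $\G_{k_*}$, or of $\G_{k_*}^\safe$ in the almost-sure mode. By Lemma~\ref{lem:cert-complete} and Theorem~\ref{thm:discount}, we have $\varphi\ge1-\eta^2/4$ for all small $\lambda$. Put $h=\frac4\eta(1-\varphi)$, so that $0\le h\le\eta$. Let $g=1-k_*/N-h$ on $D$, and $g=0$ elsewhere. By Theorem~\ref{thm:extra}(1), $0\le g\le z$.

We claim that every outcome from $s\in D$ in that discounted game, with continuation value $a'$, satisfies
\[
\tilde F(\Delta)\ge\tfrac4\eta\bigl(a'-\varphi(s)\bigr).
\]
\begin{itemize}
\item An edge of slack $0$ to a state $t$ has $\Delta=h(s)-h(t)\ge-\eta$, and the two sides are equal.
\item An edge of positive slack, or a stop with payoff $1$, has $\Delta\ge h(s)$. This is the right-hand side.
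\item For the other outcomes, $a'=0$ and the right-hand side is at most $-2/\eta$. In the limit-sure mode, $\tilde F(\Delta)\ge-2/\zeta=-2/\eta$. In the almost-sure mode these outcomes are stops, and $\tilde F(\Delta)\ge-1$.
\end{itemize}
An optimal mixed action for $\varphi$ now shows that $g$ is a subsolution. The lemma follows as $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:gR-cert}
Suppose $g_R\ge1/2$ on $R$. Let $f=N(1-g_R)$ on $R$, and $f=\infty$ elsewhere. Then $f$ satisfies condition (b).
\end{lemma}
\begin{proof}
For an edge $e$ from $s\in R$, the number $w(e)/N+g_R(t(e))-g_R(s)$ has the same sign as the slack. This includes edges that leave $R$, because $g_R=0$ outside $R$ and $W/N\le1/4$. Let $\gamma\in(0,\frac12]$ bound the absolute values of the non-zero ones among these numbers from below.

For all small parameters, $\eta\le\gamma/4$ and the solution $g$ is within $\gamma/8$ of $g_R$. Then $g>0$ on $R$. So Max has a memoryless strategy $\xi$ with $\E[\tilde F(\Delta)]\ge0$ in every state of $R$. In the discounted game $\G_f$:
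\begin{itemize}
\item the increments of a sequence of edges of slack $0$ telescope, and sum to at most $\gamma/4$;
\item an ending with payoff $1$ has $\Delta\le2$;
\item an ending with payoff $0$ has $\Delta\le-3\gamma/4$, and hence $\Delta+\eta\le-\gamma/2$.
\end{itemize}
The discounted game has finite expected duration, so we may sum one-step inequalities along the run. Let $q$ denote the probability of payoff $0$, against any strategy of Min.

In the limit-sure mode, summing gives $0\le\gamma/4+2-qC\gamma/2$. Thus $q\le5/(C\gamma)$. By Theorem~\ref{thm:discount}, the values of $\G_f$ are at least $1-5/(C\gamma)$. As $\eta\to0$ we have $C\to\infty$, so they are $1$.

In the almost-sure mode, fix $\eta$ and $\lambda$. Let $\zeta\to0$ along a sequence on which $g$ and $\xi$ converge. In one step, an edge of negative slack is taken with probability at most $4/(C\gamma)$, which tends to $0$. So the limit strategy uses only safe actions. It satisfies $\E[\Delta]\ge0$, because $\tilde F(t)\le t$. Summing this inequality gives
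\[
0\le\gamma/4+2(1-q)-3\gamma q/4,
\]
and hence $1-q\ge\gamma/5$. By Theorem~\ref{thm:discount}, the values of $\G_f^\safe$ are at least $\gamma/5$.
\end{proof}

\begin{theorem}\label{thm:program}
In either mode, one can build in polynomial time a program that accepts if, and only if, $(s,k)$ is winning.
\end{theorem}
\begin{proof}
Let $R_0=S$. Let $R_{i+1}$ consist of the states $t\in R_i$ that have $g_{R_i}(t)\ge1/2$ and limit value $1$. The limit value is taken in $\G$ in the limit-sure mode, and in $\G|R_i$ in the almost-sure mode. The sequence is stable from $R=R_n$ on.

By induction, every $R_i$ contains the domain of $k_*$. This uses Lemmas~\ref{lem:cert-complete} and~\ref{lem:gR-lower} and Theorem~\ref{thm:extra}(1). By stability, the function $f$ of Lemma~\ref{lem:gR-cert} is a certificate. Lemmas~\ref{lem:cert-sound} and~\ref{lem:gR-lower} now show that $(s,k)$ is winning if, and only if,
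\[
s\in R\quad\text{and}\quad g_R(s)\ge\max(0,1-k/N).
\]

We store sets as indicator vectors and compute intersections by $\min$. It remains to represent the limit values of $\G|R$ as a function of $R$. To this end, insert a step of weight $0$ and priority $d$ before every edge. In this step Min learns the action $a$ that Max has just used, and he may end the run with a payoff $y_{t,a}$, where $t$ is the state in which she used it. Let $y_{t,a}$ be the minimum of the indicator of $R$ over all states that $a$ can lead to from $t$. The resulting game has the values of $\G|R$, and Theorem~\ref{thm:limit} applies to it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
For the converse reduction, Max bets one unit of energy on each of a sequence of reachability games.

\begin{proof}[Proof of Theorem~\ref{thm:extra}(2)]
Take an instance of \Reach\ with initial state $s$ and value vector $v$. Give all its edges weight $0$ and priority $3$. Replace the edges out of each target by a single edge to $s$, of weight $+1$ and priority $2$. In every other state, Max gets two more actions. She can \emph{quit}, which leads to $s$ with weight $-1$ and priority $2$. She can also \emph{pump}, which is a self-loop of weight $+1$ and priority $1$.

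Suppose $v(s)>1/2$. Reachability values are the limits of their finite-horizon versions. So, for some $T$ and $\theta>0$, Max can reach a target within $T$ steps with probability at least $1/2+\theta$. She repeats such attempts and quits after each failure. Before an attempt she pumps once if her energy is $0$, so the energy is never negative. The weights $\pm1$ of the attempts have conditional expectation at least $2\theta$, so their sum tends to infinity almost-surely. Hence she pumps only finitely often, and $(s,0)$ is almost-sure winning.

Suppose $v(s)\le1/2$. In each state that is not a target, Min plays an optimal mixed action for the one-step game with payoffs $v$. Then
\[
Y=\text{energy}+2v(\text{state})-\text{number of pumps}
\]
is a supermartingale, whatever Max does. Stop it when the energy is negative or the number of pumps exceeds $m$. It is then bounded below, and so it converges almost-surely. A winning run has finitely many pumps and infinitely many edges of priority $2$. From the end of one such edge to the end of the next, $Y$ changes by $\pm1$. So, for every credit and every $m$, the winning runs with at most $m$ pumps have probability $0$. Hence $\LVal(s)=0$.
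\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:limit} and~\ref{thm:program}, the three problems are decided by programs that can be built in polynomial time. By Theorem~\ref{thm:compile}, they and their complements reduce to \Reach. By Theorem~\ref{thm:extra}(2), \Reach\ reduces to each of the three. In particular the complement of \Reach\ reduces to \Reach, and all the problems are equivalent.

Reachability values form the least fixed point of the one-step operator. So a value is at most $1/2$ exactly if some pre-fixed point is at most $1/2$ in that state. This is an existential statement over the reals, with variables for the mixed actions of Min. Closure under complement then gives membership in $\exists\R\cap\forall\R$, which is contained in $\mathsf{PSPACE}$ \cite{Canny}.

Finally, asking whether a reachability value is at least $q$ is a special case of the third problem. Asking whether it exceeds $q$ reduces to \Reach\ by an initial lottery. So $\PosSLP$-hardness follows from \cite[Cor.~33]{Robust26}.
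\end{proof}

\section{Conclusions and Future Work}
In concurrent games, almost-sure and limit-sure energy-parity objectives are exactly as hard as the value problem for finite reachability games. The unbounded counter, the binary weights and the priorities can all be removed in polynomial time. This enlarges the class of models in \cite{MSTW17}; it does not give a faster algorithm for MDPs.

A gap remains between $\PosSLP$-hardness and membership in $\exists\R\cap\forall\R$, and we have not been able to close it. By Theorem~\ref{thm:main}, our problems are $\PosSLP$-complete if, and only if, \Reach\ is. The upper bound for stopping games in \cite{Robust26} does not apply, because the games that we construct need not be stopping.

We also leave open the case of concurrent games with several energy dimensions. Equation \eqref{eq:bellman} controls the fluctuations of only one weighted sum, so Lemma~\ref{lem:sound} does not extend directly.

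\end{document}
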